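\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ER}{Erd\H{o}s--R\'enyi }
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\Err}{Err}

\begin{document}

\title[Polynomial-time importance sampling for upper tails]{Importance sampling in polynomial time for upper tails of dense Erd\H{o}s--R\'enyi graphs}
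\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the event that $\cG_{n,p}$ has at least as many copies of a fixed graph $H$ as $\cG_{n,t}$ has on average, where $0<p<t<1$. For triangles, Bhamidi, Hannig, Lee and Nolen found asymptotically optimal importance sampling tilts in the replica symmetric phase and in part of the replica breaking phase. We construct an asymptotically optimal scheme for every $H$ and every $(p,t)$. Samples and weights are produced in polynomial time, and polynomially many samples suffice: the probability is estimated to relative error $\eps$ in time $n^{O(1)}\eps^{-2}$ for all $\eps\ge \exp(-n^c)$. The conditioned graph can also be sampled approximately in polynomial time. Along the way we prove that every minimizer of the Chatterjee--Varadhan upper tail problem is a step function.
\end{abstract}

\maketitle

\section{Introduction}

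This paper is about computing the probability that a dense \ER graph contains far too many copies of a given subgraph. Let $\mathsf E$ be the set of pairs in $[n]$, identify graphs with points $x\in\{0,1\}^{\mathsf E}$, and let $\Pp$ be the law of $\cG_{n,p}$. Fix $0<p<t<1$ and a graph $H$ with $v$ vertices, $e(H)\ge1$ edges and no isolated vertices. For $y\in\mathbb R^{\mathsf E}$ put
\[
N(y)=n^{2-v}\sum_{\substack{\iota:V(H)\to[n]\\ \text{injective}}}\ \prod_{ab\in E(H)}y_{\iota(a)\iota(b)},\qquad \tau=N(t,\dots,t).
\]
The objects of interest are
\[
\cA=\{x:N(x)\ge\tau\},\qquad \mu_n=\Pp(\cA),\qquad \pi=\Pp(\,\cdot\mid\cA).
\]
When $H$ is a triangle, $\cA$ is the event that there are at least $\binom n3t^3$ triangles.

Chatterjee and Varadhan \cite{CV} proved that $\mu_n=\exp(-n^2\phi+o(n^2))$, where $\phi$ is the value of a variational problem over graphons. In the \emph{replica symmetric} phase the minimizer is constant; Lubetzky and Zhao \cite{LZ} located this phase for regular $H$. Much less is known in the complementary \emph{replica breaking} phase. For regular $H$, Lim, Im, Kim, Nam and Yang \cite{LIKNY} recently proved that the minimizer has two blocks near the phase boundary, apart from one exceptional point, which they approach along a curve. Farther from the boundary neither the minimizers nor $\phi$ are known in general. Can $\mu_n$ nevertheless be computed efficiently?

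\subsection{Importance sampling and asymptotic optimality}
An importance sampling scheme outputs a random graph $X$ and a weight $Z\ge0$ such that
\begin{equation}\label{eq:unbiased}
\Ee[Z\,g(X)]=\Ee_{\Pp}[g\,\one_\cA]\quad\text{for every function }g.
\end{equation}
In particular $\Ee Z=\mu_n$. The scheme is \emph{asymptotically optimal} if $n^{-2}\log\Ee Z^2\to-2\phi$. We allow $Z$ to depend on auxiliary random variables. If $\Qq$ is the law of $X$, then $\Ee[Z\mid X]=\one_\cA\,d\Pp/d\Qq$, so by Jensen's inequality $\Qq$ is then also an asymptotically optimal tilt in the sense of \cite{BHLN}.

For triangles, Bhamidi, Hannig, Lee and Nolen \cite{BHLN} tilt $\Pp$ by the exponential of a power of the triangle density. They prove asymptotic optimality when $(p,t)$ satisfies a convex minorant condition, which holds in the replica symmetric phase and in part of the replica breaking phase. Three difficulties remain. The rest of the phase diagram is not covered. The tilt is an exponential random graph, which has to be sampled and normalized. Finally, asymptotic optimality only bounds the number of samples by $e^{o(n^2)}$.

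Exponential random graphs with positive parameters can be sampled at high temperature \cite{BBS}, and indeed at all noncritical parameters \cite{BNN}. These models resemble mixtures of \ER graphs \cite{CDi}, so they do not describe the replica breaking phase. For sampling conditioned \emph{sparse} graphs see \cite{LPY}. We know of no earlier algorithm that approximates $\mu_n$ within a constant factor in polynomial time.

\subsection{Sequential tilts and the main results}
We count real arithmetic, $\exp$, $\log$, comparisons and uniform random draws at unit cost. All numbers that occur are at most $\exp(n^{O(1)})$ in absolute value.

\begin{theorem}\label{thm:main}
For every $H$ and all $0<p<t<1$ there are $C,c>0$ and an importance sampling scheme $(X,Z)$, running in time $n^C$, such that for all large $n$:
\begin{enumerate}[\upshape(i)]
\item $Z\le e^{o(n^2)}\mu_n$ always, so the scheme is asymptotically optimal;
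\item $\Ee[Z;\ Z>n^C\mu_n]\le e^{-n^c}\mu_n$.
\end{enumerate}
Moreover, a law within total variation distance $e^{-n^c}$ of $\pi$ can be sampled in expected time $n^C$.
\end{theorem}

\begin{corollary}\label{cor:main}
If $16e^{-n^c}\le\eps\le1$, the mean of $\lceil32n^C\eps^{-2}\rceil$ independent copies of $Z$ lies within $\eps\mu_n$ of $\mu_n$ with probability at least $3/4$.
\end{corollary}

Indeed, apply Chebyshev's inequality to the part of $Z$ below $n^C\mu_n$ and Markov's inequality to the rest. No uniqueness or nondegeneracy is assumed, so phase boundaries and critical points are included. The structural reason for the theorem is visible already in the variational problem.

\begin{theorem}\label{thm:step}
For every $H$ and all $0<p<t<1$ there is $k$ such that every minimizer of the variational problem \eqref{eq:var} is a step function with at most $k$ parts.
\end{theorem}

Besides \cite{LIKNY}, the closest results concern entropy maximizers under equality constraints. Step structure is proved for edge and star constraints in \cite{KRRS}, and is obtained in \cite{ARW} for almost all constraint values under regularity hypotheses.

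Our results have limits. The exponent $C$ depends on $(H,p,t)$ and is large, so we make no claim of practicality. Accuracies below $e^{-n^c}$ are not covered, so Corollary \ref{cor:main} falls short of a fully polynomial approximation scheme in the strict sense. We also do not settle the question of \cite{LZ} whether two parts suffice for regular $H$.

The tilt is built in three layers. First, the neighborhood of each vertex nearly solves a ferromagnetic mean field problem, which has boundedly many solutions. This reduces the conditioned graph to polynomially many block models, up to relabeling. Second, we condition on noisy copies $\zeta$ of the degrees into the blocks, which removes all unstable directions. Given $\zeta$, the edges are drawn one at a time with explicit probabilities. Third, the weight of $\zeta$ is essentially a function of boundedly many power sums, so $\zeta$ can be drawn by dynamic programming.

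Several ingredients have antecedents. The lattice property of maximizers of supermodular functions is classical \cite{To}. Combining order with analyticity to get finiteness is an idea from monotone dynamics \cite{JY,Hi}. Nets of gradients come from nonlinear large deviations \cite{CD,El}. Gaussian auxiliary variables are used for sampling in \cite{KLR}, and our edge elimination is akin to the truncated cumulant expansions of \cite{Is}.

\medskip
\noindent\textbf{Organization of the paper:} Section \ref{sec:ld} studies the one-vertex problem and proves Theorem \ref{thm:step}. Section \ref{sec:cond} describes the conditioned graph at finite $n$. Section \ref{sec:tilt} constructs the tilts, and Section \ref{sec:eff} proves Theorem \ref{thm:main}. The proofs of two auxiliary lemmas are in Appendix \ref{app}.

Throughout, $n$ is large, and $c,C$ are positive constants that may change from line to line. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $\exp(-n^c)$. All such bounds are uniform, so polynomially many of these events may be intersected. We write $\rho(z)=1/(1+e^{-z})$, $\logit=\rho^{-1}$ and $h=\logit p$.

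\section{Large deviations and the one-vertex problem}\label{sec:ld}

\subsection{Large deviations for \ER graphs}
Let $J(u)=u\log\frac up+(1-u)\log\frac{1-u}{1-p}$. For a graphon $W$, let $\mathcal I_p(W)=\frac12\iint J(W)$ and let $t(H,W)$ be the homomorphism density. Put
\begin{equation}\label{eq:var}
\phi=\min\{\mathcal I_p(W):t(H,W)\ge t^{e(H)}\}.
\end{equation}
We use the following facts from \cite{CV}; see also \cite{LZ}. The minimum is attained and is continuous in $t$, and $n^{-2}\log\mu_n\to-\phi$. For each $\eta>0$, a graph drawn from $\pi$ is within cut distance $\eta$ of a minimizer, except with probability $e^{-c(\eta)n^2}$.

\subsection{The one-vertex problem}
The gain from adding a vertex with row $f$ to $W$, at Lagrange multiplier $\beta$, is
\begin{equation}\label{eq:FW}
F_{W,\beta}(f)=\beta\sum_{a\in V(H)}\int\prod_{b\sim a}f(z_b)\prod_{bb'\in E(H-a)}W(z_b,z_{b'})\,dz-\int J(f).
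\end{equation}
More generally, let $\Omega$ be $[0,1]$ or $[n]$, with the uniform probability measure. For $f:\Omega\to[0,1]$ consider
\[
F(f)=G(f)-\int J(f),\qquad G(f)=\sum_{d=1}^D\int G_d(z_1,\dots,z_d)\prod_{i=1}^df(z_i)\,dz,
\]
where the kernels are symmetric, $0\le G_d\le M$, and $G_D\ge1/M$. This class contains \eqref{eq:FW} whenever $W$ and $\beta$ are bounded above and away from zero. Let $F^*=\max F$.

\begin{proposition}\label{prop:cover}
There are $k,C,\gamma>0$, depending only on $p,D,M$, such that for every $\delta\in[0,1]$ the set $\mathcal M_\delta=\{f:F(f)\ge F^*-\delta\}$ is covered by $k$ sets of $L^1$-diameter at most $C\delta^\gamma$.
\end{proposition}

\subsection{Proofs of results}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
If $D=1$, then $F$ is strongly concave and the claim is clear. Assume that $D\ge2$ and that $\delta$ is small. Write $G'(f)$ for the gradient and $G''(f)$ for the Hessian kernel.

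\emph{Step 1: near-maximizers are almost ordered.} Replacing $f$ by $\max(f,p)$ raises $F$ by at least $2\int(p-f)_+^2$. So if $f_1,f_2\in\mathcal M_\delta$ and $f=\min(f_1,f_2)$, then $\int f\ge p/2$. Hence $G''\ge\kappa$ pointwise at every function above $f$, for a constant $\kappa>0$. With $a_i=f_i-f$, the entropy terms cancel in
\[
2\delta\ge F(f+a_1+a_2)+F(f)-F(f_1)-F(f_2)\ge\kappa\int a_1\int a_2 .
\]
It follows that
\begin{equation}\label{eq:order}
\|f_1-f_2\|_1\le\Big|\int f_1-\int f_2\Big|+C\sqrt\delta .
\end{equation}
Let $f_s$ maximize $F$ subject to $\int f=s$; it exists by weak compactness. Put $u(s)=F^*-F(f_s)\ge0$. By \eqref{eq:order}, it suffices to cover $\{u\le\delta\}$ by boundedly many intervals of length $C\delta^\gamma$.

There is $c_*>0$ with $u\ge c_*$ outside $[c_*,1-c_*]$. Near $0$ this was shown above. Near $1$ it follows from $J'(1)=\infty$ and the uniform $L^1$-continuity of $F$. For $s\in[c_*/2,1-c_*/2]$ the Lagrange condition reads $J'(f_s)=G'(f_s)+\lambda_s$. Since $G'$ is bounded, so is $\lambda_s$, and $c\le f_s\le1-c$.

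\emph{Step 2: analyticity.} We claim that there are $\eta,r>0$ such that, whenever $u(s_0)\le\eta$, the function $u$ extends from $(s_0-r,s_0+r)$ to a holomorphic function on $\{|z-s_0|<r\}$, bounded by $C$.

Write $f=f_{s_0}$ and let $T=J''(f)-G''(f)$, an operator on $L^2$. Comparing $F(f)$ with $F(f\pm\eta^{1/3}a/\|a\|_\infty)$ gives $\langle a,Ta\rangle\ge-C\eta^{1/3}\|a\|_\infty^2$. If $T$ has negative spectrum, its bottom $-\lambda$ is an eigenvalue, because $J''\ge4$ and $G''$ is compact. The eigenfunction satisfies $a=G''a/(J''+\lambda)$, so $\|a\|_\infty\le C\|a\|_2$. Thus $T\succeq-C\eta^{1/3}$. If $\int a=0$, then
\[
\langle a,Ta\rangle=\langle|a|,T|a|\rangle+4\langle a_+,G''a_-\rangle\ge-C\eta^{1/3}\|a\|_2^2+\kappa\|a\|_1^2 .
\]
Also $\langle a,Ta\rangle\ge4\|a\|_2^2-C\|a\|_1^2$. For small $\eta$, a convex combination of these bounds gives $\langle a,Ta\rangle\ge c\|a\|_2^2$ on functions of mean zero.

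Consequently $(a,\lambda)\mapsto(Ta-\lambda,\int a)$ has a bounded inverse on $L^2\times\mathbb C$. The same holds on $L^\infty\times\mathbb C$, since $G''$ maps $L^2$ to $L^\infty$. The holomorphic inverse function theorem now applies with uniform constants. For $z$ near $s_0$, the system
\[
J'(\tilde f)=G'(\tilde f)+\tilde\lambda,\qquad\int\tilde f=z
\]
has a unique solution in a ball of fixed radius about $(f,\lambda_{s_0})$, and this solution is holomorphic in $z$.

For real $s$ with $|s-s_0|<r$, using this solution as a competitor gives $u(s)\le\eta+Cr$. By \eqref{eq:order}, $f_s$ is close to $f$ in $L^1$, so $G'(f_s)$ is uniformly close to $G'(f)$. Comparing means in the Lagrange conditions shows that $\lambda_s$ is close to $\lambda_{s_0}$, and then $f_s$ is uniformly close to $f$. For small $\eta$ and $r$, therefore, $f_s$ is the holomorphic solution. This proves the claim. We take $\eta,r<c_*/2$.

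\emph{Step 3: finite order.} There are $j_0$ and $c>0$ such that $\max_{0\le j\le j_0}|u^{(j)}(s)|\ge c$ whenever $u(s)\le\eta$. Otherwise there are functions $u_m$, coming from admissible $F$, and points $s_m\to s$ at which every derivative of $u_m$ tends to zero. By Step 2 and Montel's theorem, $u_m\to0$ locally uniformly on the disc of radius $r$ about $s$. In particular $u_m(s+r/2)\to0$, so Step 2 applies at $s+r/2$. Vitali's theorem gives $u_m\to0$ on the new disc. After finitely many repetitions we pass $1-c_*$, a contradiction.

By Cauchy's estimates, $\{u\le\delta\}$ is now covered by boundedly many intervals, on each of which $|u^{(j)}|\ge c/2$ for some $1\le j\le j_0$. On such an interval, Rolle's theorem shows that $\{u\le\delta\}$ has at most $j+1$ components. The mean value theorem for $j$th divided differences shows that each has length at most $C\delta^{1/j}$.
\end{proof}

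\begin{proof}[Proof of Theorem \ref{thm:step}]
Let $W$ be a minimizer. Then $W\ge p$, and $W$ is neither identically $p$ nor identically $1$. The gradient $D_W$ of $t(H,\cdot)$ at $W$ lies between positive constants. Any small perturbation can be compensated on a set where $W$ stays away from $1$. Since $J'(1)=\infty$, this gives $W<1$ and $J'(W)=2\beta D_W$ almost everywhere, for some $\beta>0$. A very small $\beta$ would make $W$ infeasible, and a very large $\beta$ would make it costlier than the constant $t$. So, uniformly over minimizers,
\begin{equation}\label{eq:bounds}
c\le\beta\le C,\qquad p+c\le W\le1-c .
\end{equation}

Put $\mathcal L=\beta\,t(H,\cdot)-\mathcal I_p$, whose gradient vanishes at $W$. Let $f$ maximize $F=F_{W,\beta}$; it is bounded away from $0$ and $1$. Take any set $U$ of small measure $\eps$. Obtain $W'$ from $W$ by replacing the rows and columns indexed by $U$ with $f$, and putting $p$ on $U\times U$. Then
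\[
\mathcal L(W')-\mathcal L(W)=\int_U\big(F^*-F(W(z,\cdot))\big)\,dz+O(\eps^2).
\]
Adding a constant $a=O(\eps)$ to $W'$ restores the value of $t(H,\cdot)$, so $\mathcal L(W'+a)\le\mathcal L(W)$. Along this change the gradient of $\mathcal L$ has $L^1$-norm $O(\eps)$. Hence $\mathcal L(W')\le\mathcal L(W)+O(\eps^2)$.

As $U$ is arbitrary, almost every row of $W$ maximizes $F$. By Proposition \ref{prop:cover} with $\delta=0$, there are at most $k$ different rows. By symmetry $W$ is a step function with at most $k$ parts.
\end{proof}

\section{The conditioned graph}\label{sec:cond}

For $F\subset\mathsf E$, let $v(F)$ be the number of vertices it touches, and write $Y_F=\prod_{e\in F}Y_e$ and $\partial_F=\prod_{e\in F}\partial_e$. On $[0,1]^{\mathsf E}$ we have $0\le\partial_FN\le Cn^{2-v(F)}$. We set $\partial_{ii}N=0$.

Place the pair $ij$ in \emph{round} $i+j\bmod n$, and order $\mathsf E$ round by round. For $e\ne f$ put $b_{ef}=n^{2-v(\{e,f\})}$. Each round is a matching, so the sum of $b_{ef}$ over all $f$ in one round is $O(1/n)$. The discrete Gronwall inequality therefore gives, for nonnegative $z_e$,
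\begin{equation}\label{eq:gronwall}
z_e\le\alpha+C\sum_{f<e}b_{ef}z_f\ \text{ for all }e\quad\Longrightarrow\quad\max_ez_e\le C'\alpha ,
\end{equation}
and likewise with the order reversed.

\subsection{Balanced random graphs}
\begin{definition}
Let $X$ be a random graph accompanied by side information $\xi$. Let $q\in[0,1]^{\mathsf E}$ and $\eps\in(0,1)$ be functions of $\xi$, and put $Y=X-q$. We call $X$ \emph{$\eps$-balanced around $q$} if, for each vertex $i$,
\[
\Big|\sum_{j\ne i}w_jY_{ij}\Big|\le C\eps n\quad\text{w.o.p.}
\]
This is required uniformly over all weights $w_j\in[-1,1]$ such that $w_j$ is a function of $\xi$ and of $(X_e)_{e<ij}$.
\end{definition}

\begin{lemma}\label{lem:poly}
Let $X$ be $\eps$-balanced around $q$, and fix a bounded set of root vertices. Let $P=\sum_Fc_FY_F$ have bounded degree, with coefficients that are functions of $\xi$. Suppose that every $F$ in the sum has exactly $s$ non-root vertices, and that $|c_F|\le Cn^{-s}$. Then $|P|\le C'\eps^{\lceil s/2\rceil}$ w.o.p.
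\end{lemma}

The proof is in the appendix. Expanding about $q$, we obtain in particular that w.o.p.
\begin{equation}\label{eq:count}
\partial_eN(X)=\partial_eN(q)+O(\eps)\ \text{ for all }e,\qquad N(X)=N(q)+O(\eps n^2).
\end{equation}

\subsection{Templates}
Constants $k,c_0,c_1,C_0$ will be fixed in Proposition \ref{prop:template}. A \emph{template} $\theta=(\delta,\sigma,B,\beta_0)$ consists of:
\begin{itemize}
\item a scale $\delta\in\{n^{-c_1/20^{l}}:0\le l<k\}$;
\item a coloring $\sigma:[n]\to[k]$;
\item a symmetric $k\times k$ matrix $B$ with entries in $n^{-1}\Zz\cap[c_0,1-c_0]$;
\item a number $\beta_0\in n^{-1}\Zz\cap[c_0,1/c_0]$.
\end{itemize}
It defines $q_{ij}=B_{\sigma_i\sigma_j}$. For $y\in[0,1]^{\mathsf E}$ introduce the pseudometric
\[
d_y(i,j)=\frac1n\sum_l|\partial_{il}N(y)-\partial_{jl}N(y)|.
\]
The template is \emph{admissible} if
\begin{gather}
|\logit q_e-h-\beta_0\partial_eN(q)|\le C_0\delta\ \text{ for all }e,\qquad|N(q)-\tau|\le C_0\delta n^2,\label{eq:adm1}\\
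d_q(i,j)>\tfrac12\delta^{1/10}\quad\text{whenever }\sigma_i\ne\sigma_j.\label{eq:adm2}
\end{gather}

Given $\theta$ and $x$, put $Y=x-q$, and define the linear map $D$ by
\[
(DY)_{ib}=\sum_{j\ne i:\,\sigma_j=b}Y_{ij}\qquad(i\in[n],\ b\in[k]).
\]
Let $K_\theta(\zeta\mid x)$ be the law of $\zeta=n^{-1}DY+\text{noise}$. The noise coordinates are independent on $n^{-2}\Zz\cap[-2,2]$, with probabilities proportional to $e^{-\Lambda nz^2}$. The constant $\Lambda$ is chosen in Section \ref{sec:tilt} and depends only on $H,k,c_0$. Note that $\zeta$ takes values in the lattice $(n^{-2}\Zz)^{n\times k}$.

\begin{proposition}\label{prop:template}
There are constants $k,c_0,C_0$ and $c_1\le1/20$, and a partially defined map $x\mapsto\theta(x)$ computable in polynomial time, with the following property. Let $X\sim\pi$, $\theta=\theta(X)$ and $\zeta\sim K_\theta(\cdot\mid X)$. Then w.o.p. $\theta$ is defined and admissible and $\|\zeta\|_\infty\le C_0\delta$. Moreover $X$ is $\delta$-balanced around $q$, with side information $(\theta,\zeta)$.
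\end{proposition}

\subsection{Proofs of results}
We first replace the hard constraint by a temperature, using a sparse set of edges as a heat bath. Fix a graph $S$ on $[n]$ whose degrees are all of order $n^{1/4}$, so that $|S|\asymp n^{5/4}$. Let $x^\circ$ be $x$ with the edges of $S$ deleted, and put $\ell_e=\partial_eN(x^\circ)$. Define $\beta(x)$, when possible, by
\begin{equation}\label{eq:beta}
\sum_{e\in S}\ell_e\,\rho(h+\beta\ell_e)=\tau-N(x^\circ).
\end{equation}
For a vertex $i$, let $r=(x_{ij})_{j\ne i}$ be its row and let $S_i$ be the set of edges of $S$ avoiding $i$. Let $\cO_i$ denote all remaining edge variables. Let $N_i(r)$ be the value of $N$ when the row is $r$, the edges of $S_i$ are deleted, and the other edges are given by $\cO_i$.

\begin{lemma}\label{lem:bath}
Under $\pi$, w.o.p. $\beta(X)\in[c,C]$, and for every $i$ the configuration $\cO_i$ is such that
\[
\pi(x\mid\cO_i)\le\exp\big(O(n^{3/4})-\beta_i(N(x)-\tau)\big)\,\nu(r)\,\nu'(x_{S_i}),\qquad\nu(r)\propto\Pp(r)e^{\beta_iN_i(r)} .
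\]
Here the number $\beta_i=\beta(X)+O(n^{-1/4})$ and the probability measures $\nu,\nu'$ depend only on $\cO_i$. In particular $\tau\le N(X)\le\tau+n$ w.o.p.
\end{lemma}

\begin{proof}
Since $\sum_{e\neq f\in S}b_{ef}=O(n^{1/2})$, we have
\begin{equation}\label{eq:lin}
N(x)=N(x^\circ)+\sum_{e\in S}\ell_ex_e+O(n^{1/2}).
\end{equation}
The event $\cA$ is increasing. By Harris' inequality and Strassen's theorem we can couple $X\sim\pi$ with $X'\sim\Pp$ so that $X\ge X'$. Azuma's inequality for $X'$ then gives $\ell_e\ge c$ for all $e\in S$, w.o.p.

By \eqref{eq:bounds} and \cite{CV}, the edge density of $X$ lies in $[p+c,1-c]$ w.o.p. The same holds, with a smaller $c$, for its density on $S$. Indeed, $\pi$ is invariant under relabeling, a transposition changes the number of edges in $S$ by $O(n^{1/4})$, and Azuma's inequality applies to a uniform permutation.

Put $u=\tau-N(X^\circ)$, condition on $X^\circ$, and let $\eta$ be a small constant. If $u\ge(1-\eta)\sum\ell_e$, then \eqref{eq:lin} forces the density on $S$ to be $1-O(\eta)$. If $u\le(p+\eta)\sum\ell_e$, then $\cA$ has conditional $\Pp$-probability at least $e^{-C\eta^2|S|}$, as one sees by changing $p$ to $p+2\eta$ on $S$. Hoeffding's inequality then makes the density on $S$ at most $p+O(\eta)$, with conditional $\pi$-probability $1-e^{-c|S|}$. Both cases are therefore negligible, and $\beta(X)\in[c,C]$ w.o.p.

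Fix $i$. Recompute the $\ell_e$, $e\in S_i$, with row $i$ deleted as well, and define $\beta_i$ by \eqref{eq:beta} with $S_i$ in place of $S$ and $u_i=\tau-N_i(0)$ on the right. Each of these $\ell_e$ changes by $O(1/n)$, so both sides of \eqref{eq:beta} change by $O(n)$. The left side has slope of order $|S|$ in $\beta$. Hence $\beta_i=\beta(X)+O(n^{-1/4})$. With $\Gamma=\sum_{e\in S_i}\ell_ex_e$, we have, for all rows $r$,
\[
N(x)=N_i(r)+\Gamma+O(n^{1/2}),\qquad N_i(r)-N_i(0)=O(n).
\]
For $z=u_i+O(n)$,
\[
\Pp(\Gamma\ge z)\ge e^{-O(n^{3/4})}\,\Ee_\Pp e^{\beta_i(\Gamma-z)} .
\]
To see this, tilt $\Gamma$ with the parameter $\beta_i+O(n^{-1/4})$ that makes its mean $z+C|S|^{1/2}$, and use Chebyshev's inequality. The loss in the exponent is $O(|S|^{1/2}+n\cdot n^{-1/4})$.

Averaging over $r$ gives $\Pp(\cA\mid\cO_i)\ge e^{-O(n^{3/4})}\Ee_\Pp[e^{\beta_i(N-\tau)}\mid\cO_i]$. This is the asserted bound, with $\nu'\propto\Pp\,e^{\beta_i\Gamma}$. The last statement follows by summing it over $\{N>\tau+n\}$.
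\end{proof}

Call a multilinear polynomial in the row variables \emph{tame} if it has bounded degree and its coefficients of degree $d\ge1$ are $O(n^{1-d})$. Both $g=\beta_iN_i$ and $n\,\partial_jg$ are tame. Put $\delta_0=n^{-1/20}$.

\begin{lemma}\label{lem:row}
Let $g$ be tame and $\nu(r)\propto\Pp(r)e^{g(r)}$. Put $f_j(r)=\rho(h+\partial_jg(r))$ and $\Phi(f)=g(f)-\sum_jJ(f_j)$. Each of the following holds outside a set of $\nu$-measure $\exp(-n^{0.77})$.
\begin{enumerate}[\upshape(a)]
\item $|\sum_jw_j(r_j-f_j(r))|\le\delta_0n$, for given weights $w_j\in[-1,1]$ that depend only on earlier coordinates in some fixed order.
\item $|\tilde g(r)-\tilde g(f(r))|\le C\delta_0n$, for a given tame $\tilde g$.
\item $\Phi(f(r))\ge\max\Phi-C\delta_0n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Split the coordinates into consecutive blocks of size about $n^{7/8}$, and condition on everything outside one block. The law of the block is within a factor $e^{O(n^{3/4})}$ of a product measure whose means are $f_j(r)+O(n^{-1/8})$. By Azuma's inequality, the sum over the block exceeds $\delta_0$ times its size with probability at most $\exp(O(n^{3/4})-c\delta_0^2n^{7/8})\le\exp(-cn^{0.775})$. Now sum over blocks.

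(b) The gradients $\nabla\tilde g(y)$, for $y$ in the unit cube, have an $\ell^1$-net of radius $O(n^{3/4})$ and cardinality $e^{O(\sqrt n\log n)}$. Indeed, let the $\tilde y_j$ be independent, equal to $\sqrt n$ with probability $y_j/\sqrt n$ and to $0$ otherwise. Then $\partial_j\tilde g(\tilde y)$ has mean $\partial_j\tilde g(y)$ and variance $O(n^{-1/2})$. So some $\tilde y$ with $O(\sqrt n)$ nonzero entries has $\|\nabla\tilde g(\tilde y)-\nabla\tilde g(y)\|_1=O(n^{3/4})$. After doubling the radius, we may take the net to consist of actual gradients, whose entries are bounded. Applying the bound from (a) to each element of the net gives
\begin{equation}\label{eq:net}
\sup_y|\langle\nabla\tilde g(y),r-f(r)\rangle|\le C\delta_0n
\end{equation}
outside a set of measure $\exp(-cn^{0.775})$. Integrate along the segment from $f(r)$ to $r$.

(c) Let $\Pp_f$ be the product measure with means $f$. If $r$ satisfies \eqref{eq:net} for $\tilde g=g$, then with $f=f(r)$,
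\[
\Pp(r)e^{g(r)}=\Pp_f(r)\exp\Big(g(r)-\langle\nabla g(r),r-f\rangle-\sum_jJ(f_j)\Big)\le\Pp_f(r)\,e^{\Phi(f)+C\delta_0n}.
\]
The net gives $\sum_r\Pp_{f(r)}(r)\le e^{O(n^{3/4})}$. By the Gibbs variational principle and multilinearity, the normalizing constant of $\nu$ is at least $e^{\max\Phi}$. So those $r$ that satisfy \eqref{eq:net} but violate (c), with a larger constant, have measure at most $e^{-\delta_0n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:template}]
\emph{Step 1: boundedly many types of vertices.} Put $\beta=\beta(X)$ and $W_{ij}=\rho(h+\beta\,\partial_{ij}N(X))$, and let $W_i$ be the $i$th row. Let $F=G-\int J$ be the functional \eqref{eq:FW} on $\Omega=[n]$, built from $X$ and $\beta$. For $g=\beta_iN_i$, uniformly over rows $f$,
\[
n^{-1}(g(f)-g(0))=G(f)+O(n^{-1/4}),\qquad\partial_jg(f)=G'(f)(j)+O(n^{-1/4}),
\]
and $f_j(r)=W_{ij}+O(n^{-1/4})$ at the actual row $r$. These errors account for $\beta_i-\beta$, for the edges of $S$, and for non-injective maps. Since $n^{0.77}\gg n^{3/4}$, Lemma \ref{lem:bath} transfers Lemma \ref{lem:row} to $\pi$. Thus w.o.p., for all $i\ne j$,
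\begin{equation}\label{eq:rows}
F(W_i)\ge F^*-C\delta_0,\qquad\beta\,\partial_{ij}N(X)=G'(W_i)(j)+O(\delta_0).
\end{equation}

With $X'\le X$ as in Lemma \ref{lem:bath}, the weighted graph $p+X-X'$ has entries in $[p,2]$. W.o.p. it is within $O(n^{-1/2})$ of $X$ in normalized cut norm. By the counting lemma, substituting it for $X$ changes $F$ by $O(n^{-1/2})$, and after this substitution Proposition \ref{prop:cover} applies. Also $d_X(i,j)\asymp\|W_i-W_j\|_1$. So $[n]$ splits into at most $k$ sets of $d_X$-diameter at most $n^{-c_1}$, for some $c_1\le1/20$. As $G'$ is Lipschitz from $L^1$ to $L^\infty$, \eqref{eq:rows} also gives
\begin{equation}\label{eq:sup}
|\partial_{ij}N(X)-\partial_{i'j}N(X)|\le C(d_X(i,i')+\delta_0)\qquad(j\ne i,i').
\end{equation}
If the sets have diameter at most $\delta$ and two of them are within distance $\delta^{1/10}$, merge these two and replace $\delta$ by $\delta^{1/20}$. After fewer than $k$ mergers we reach a scale $\delta$ in our list and a coloring $\sigma$ with
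\begin{equation}\label{eq:sep}
d_X(i,j)\le\delta\ \text{ if }\sigma_i=\sigma_j,\qquad d_X(i,j)>\delta^{1/10}\ \text{ otherwise}.
\end{equation}

\emph{Step 2: the map $\theta(x)$.} Take the smallest listed $\delta$ for which a coloring satisfies \eqref{eq:sep}, and number the color classes by their least elements. Let $\beta_0$ be $\beta(x)$ rounded up to the grid. Let $B_{ab}$ be $\rho(h+\beta_0\partial_eN(x))$ rounded to the grid, where $e$ is the first pair with colors $a,b$; if there is no such pair, round $1/2$. For small $c_0$, w.o.p. this is a template. Applying \eqref{eq:sup} at both endpoints of a pair, we get w.o.p.
\begin{equation}\label{eq:qW}
q_e=W_e+O(\delta)\quad\text{for all }e .
\end{equation}

\emph{Step 3: the side information reveals little about a row.} Let $x^-$ be $x$ with row $i$ deleted. Deleting the row changes $d_x(j,j')$ by $O(1/n)$ for $j,j'\ne i$. So, by \eqref{eq:sep}, $x^-$ and $\delta$ determine the partition of $[n]\setminus\{i\}$. Hence $x^-$ leaves only polynomially many possibilities for $\theta(x)$.

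W.o.p. all noise coordinates are at most $n^{-1/4}$ in absolute value. For $j\neq i$, deleting the row changes $n^{-1}(DY)_{jb}$ by at most $1/n$. On the event just mentioned, the likelihood of $\zeta_{jb}$ therefore changes by a factor $e^{O(n^{-1/4})}$. Finally, $(\zeta_{ib})_b$ has polynomially many possible values. Thus, on this event,
\[
\one\{\theta=\theta(x)\}\,K_\theta(\zeta\mid x)\le e^{O(n^{3/4})}K^{(i)}(\theta,\zeta\mid x^-)
\]
for some probability kernel $K^{(i)}$.

Combine this with Lemma \ref{lem:bath}. Outside a negligible event, the joint law given $\cO_i$ is at most $e^{O(n^{3/4})}$ times a law under which $r\sim\nu$ is independent of $(X_{S_i},\theta,\zeta)$. Lemma \ref{lem:row}(a) and \eqref{eq:qW} now show that $X$ is $\delta$-balanced around $q$.

Admissibility follows from \eqref{eq:count}, \eqref{eq:sep}, \eqref{eq:qW} and $\tau\le N(X)\le\tau+n$, if $C_0$ is large. Balance with weights $\one\{\sigma_j=b\}$ gives $\|\zeta\|_\infty\le C_0\delta$.
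\end{proof}

\section{Sequential tilts}\label{sec:tilt}

Fix an admissible template $\theta$ and put $\eps=\delta^{1/2}$. Fix a lattice point $\zeta$ with $\|\zeta\|_\infty\le C_0\delta$; we call such a pair $(\theta,\zeta)$ \emph{admissible}. Let $\beta$ range over the grid
\[
\mathcal B=(\beta_0+n^{-3}\Zz)\cap[\beta_0-\eps,\beta_0+\eps].
\]
With $\Pp_q$ the product measure with means $q$, write
\begin{equation}\label{eq:R}
\Pp(x)\,e^{\beta(N(x)-\tau)}K_\theta(\zeta\mid x)=\Pp_q(x)\,e^{R(Y)},\qquad R(Y)=\sum_Fc(F)Y_F .
\end{equation}
Here and below, polynomials are made multilinear by the relation $Y_e^2=\kappa_e+(1-2q_e)Y_e$, where $\kappa_e=q_e(1-q_e)$. Direct expansion gives
\begin{equation}\label{eq:coef}
\begin{aligned}
c(\emptyset)&=\beta(N(q)-\tau)-\Lambda n\|\zeta\|_2^2+\text{a function of }\theta,\\
c(ij)&=\beta\,\partial_{ij}N(q)-\logit q_{ij}+h+2\Lambda(\zeta_{i\sigma_j}+\zeta_{j\sigma_i})-2\Lambda(1-2q_{ij})/n .
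\end{aligned}
\end{equation}
By \eqref{eq:adm1}, $c(e)=(\beta-\beta_0)\partial_eN(q)+O(\delta)$. For $|F|\ge2$ the coefficients are $O(n^{2-v(F)})$ and do not depend on $\zeta$.

The purpose of $\zeta$ is to make the quadratic part concave. The value of $\partial_e\partial_fN(q)$ depends only on the colors of the endpoints and on how $e,f$ meet. For disjoint pairs write it as $n^{-2}m(\sigma_e,\sigma_f)$, with $m=0$ for patterns that do not occur. For $e=ij$ and $f=il$ write it as $n^{-2}m(\sigma_e,\sigma_f)+n^{-1}m'(\sigma_i;\sigma_j,\sigma_l)$. Both $m$ and $m'$ are bounded. Define matrices indexed by $[n]\times[k]$ by
\[
(\Gamma_0)_{ib,jb'}=\one_{i=j}\big(2\Lambda\one_{b=b'}-\beta\,m'(\sigma_i;b,b')\big),\qquad
(\Gamma_1)_{ib,jb'}=-\frac{\beta}{4n}\,m(\{\sigma_i,b\},\{\sigma_j,b'\}).
\]
Then for $e\ne f$,
\begin{equation}\label{eq:M}
c(\{e,f\})=-M_{ef},\qquad M=n^{-1}D^{\mathsf T}\Gamma D,\qquad\Gamma=\Gamma_0+\Gamma_1 .
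\end{equation}
We fix $\Lambda$ so large that $\Gamma_0\succeq I$ and $\Gamma\succeq I$.

\subsection{Eliminating the edges}
Let $L\ge\max(2,e(H))$ be a large constant. Put $\lambda_e(z)=\log\Ee_{\Pp_q}e^{zY_e}$, and let $\lambda_e^L$ be its Taylor polynomial of degree $L$. Let $\Pi$ discard all multilinear monomials of degree greater than $L$. List the pairs in order as $e_1<e_2<\cdots$, and start from $V_{\binom n2}=R-c(\emptyset)$. Given the polynomial $V_m$ in $Y_{e_1},\dots,Y_{e_m}$, set, with $e=e_m$,
\begin{equation}\label{eq:elim}
a_e=\partial_eV_m,\qquad V_{m-1}=V_m-a_eY_e+\Pi\,\lambda_e^L(a_e).
\end{equation}
This takes polynomial time and ends with a constant $V_0$.

The \emph{sequential tilt} $\Qq=\Qq_{\theta,\zeta,\beta}$ draws the edges in increasing order, including $e$ with probability $\rho(\logit q_e+a_e(Y))$. Thus $\Qq=\Pp_q\exp\sum_e(a_eY_e-\lambda_e(a_e))$. Telescoping \eqref{eq:elim} gives the exact identity
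\begin{equation}\label{eq:identity}
\Pp(x)\,e^{\beta(N(x)-\tau)}K_\theta(\zeta\mid x)=\Qq(x)\,e^{\Psi+\Err(x)},
\end{equation}
where
\[
\Psi=\Psi_{\theta,\beta}(\zeta)=c(\emptyset)+V_0,\qquad\Err=\sum_e\big(\lambda_e(a_e)-\Pi\,\lambda^L_e(a_e)\big).
\]

\begin{lemma}\label{lem:coef}
Let $n^{-1/4}\le\eta\le n^{-c}$. Replace the linear coefficients of $R$ by arbitrary complex numbers of modulus $O(\eta)$. Then, for all $m$, the coefficient of $Y_F$ in $V_m$ is $O(\eta^2n^2)$ if $F=\emptyset$, is $O(\eta)$ if $|F|=1$, and is $O(n^{2-v(F)})$ otherwise.
\end{lemma}

The proof is in the appendix. The lemma applies with $\eta=\eps$, and with $\eta=\delta$ when $\beta=\beta_0$.

\begin{proposition}\label{prop:tilt}
If $L$ is large enough, the following hold uniformly in $\theta,\zeta,\beta$.
\begin{enumerate}[\upshape(a)]
\item Under $\Qq$, the graph is $\eps$-balanced around $q$.
\item If $X$ is any random graph that is $\eps$-balanced around $q$, then $|\Err(X)|\le1/n$ w.o.p. Here $\theta,\zeta,\beta$ may be functions of the side information.
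\item There are polynomials $\overline\Psi_{\theta,\beta}$ of degree at most $L$, computable in polynomial time, with $|\Psi_{\theta,\beta}(\zeta)-\overline\Psi_{\theta,\beta}(\zeta)|\le C$. The value $\overline\Psi_{\theta,\beta}(\zeta)$ is unchanged when the vertices are relabeled simultaneously in $\sigma$ and $\zeta$.
\end{enumerate}
\end{proposition}

By (b) and \eqref{eq:identity}, $e^\Psi$ is essentially a Chernoff upper bound for the mass of $\cA$ at $\zeta$. The next result says that the best such bound loses only a polynomial factor. Let $\mathcal C_\theta$ be the set of graphs $x$ such that $d_x(i,j)\le\delta^{1/4}$ exactly when $\sigma_i=\sigma_j$.

\begin{proposition}\label{prop:sharp}
For every admissible $(\theta,\zeta)$,
\[
\min_{\beta\in\mathcal B}e^{\Psi_{\theta,\beta}(\zeta)}\le n^C\sum_{x\in\cA\cap\mathcal C_\theta}\Pp(x)K_\theta(\zeta\mid x).
\]
\end{proposition}

\subsection{Proofs of results}
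Lemma \ref{lem:coef} shows that, on the cube $[-1,1]^{\mathsf E}$,
\begin{equation}\label{eq:lip}
a_e(0)=O(\eps),\qquad a_e=O(1),\qquad|\partial_fa_e|\le Cb_{ef}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:tilt}]
(a) Grouping monomials by their last edge gives $a_e=a_e(0)+\sum_{f<e}a_{e,f}Y_f$. Here $a_{e,f}$ depends only on edges before $f$, and $|a_{e,f}|\le Cb_{ef}$. Under $\Qq$, the conditional mean of $Y_f$ given the earlier edges is at most $|a_f|$ in absolute value. Since $\sum_fb_{ef}^2=O(1/n)$, Azuma's inequality gives w.o.p.
\[
|a_e|\le C\eps+n^{-1/4}+C\sum_{f<e}b_{ef}|a_f|\quad\text{for all }e.
\]
By \eqref{eq:gronwall}, all $a_e$ are $O(\eps)$ w.o.p. A second application of Azuma's inequality gives balance.

(b) Take the endpoints of $e$ as roots. A monomial of $a_e$ with $s$ non-root vertices has coefficient $O(n^{-s})$. This property is preserved by products and by multilinear reduction. Indeed, a tuple of monomials with $s'$ non-root vertices in total has weight $O(n^{-s'})$, and only $O(n^{s'-s})$ such tuples can produce a given monomial with $s$ non-root vertices.

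Lemma \ref{lem:poly} gives $a_e=O(\eps)$ w.o.p., so $\lambda_e(a_e)-\lambda_e^L(a_e)=O(\eps^{L+1})$. A monomial discarded by $\Pi$ has more than $L$ edges, so $s\ge\sqrt L-2$. By Lemma \ref{lem:poly} again, the discarded part is $O(\eps^{\sqrt L/2-1})$ w.o.p. Since $\eps\le n^{-c}$, the sum over $e$ is at most $1/n$ when $L$ is large.

(c) Relabel the vertices, perform the elimination, and relabel back. This yields a second decomposition $\Qq'e^{\Psi'+\Err'}$ of the left side of \eqref{eq:identity}. The proof of (b) uses only the coefficient bounds, which are invariant under relabeling. So both errors are at most $1$ in absolute value with $\Qq$-probability at least $1/2$. Summing over this event gives $\Psi-\Psi'\le3$. By symmetry $|\Psi-\Psi'|\le3$.

By \eqref{eq:coef} and Lemma \ref{lem:coef}, $V_0$ is a polynomial in $\zeta$ that is $O(n^2)$ on the complex polydisc $\|\zeta\|_\infty\le\eps$. Apply Cauchy's estimates to $z\mapsto V_0(z\zeta)$. For $\|\zeta\|_\infty\le C_0\eps^2$, the Taylor polynomial of degree $L$ has error $O(n^2(C_0\eps)^{L+1})\le1$. It is computed by running \eqref{eq:elim} modulo terms of degree greater than $L$ in $\zeta$.

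Do this for the nondecreasing rearrangement of $\sigma$, and add $c(\emptyset)$. Average over color-preserving permutations, which amounts to averaging the coefficients over orbits of monomials. Transporting the result to $\sigma$ defines $\overline\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We display only the dependence on $\beta$.

\emph{Step 1: some $\Qq_\beta$ is centered at the threshold.} Let $\beta_\pm$ be the endpoints of $\mathcal B$. For $\beta=\beta_\pm$ we have $\pm c(e)\ge c\eps$, because $\partial_eN(q)\ge c$. Let $\Pp'$ be the product measure with means $q_e\pm\eta\eps$, where $\eta$ is a small constant. It is $\eps$-balanced, and $\Err=O(n^2)$ always, so $\Ee_{\Pp'}\Err=o(1)$. Since $\Ee_{\Pp'}\log(\Pp'/\Qq_{\beta_\pm})\ge0$,
\[
V_0(\beta_\pm)\ge\Ee_{\Pp'}[R-c(\emptyset)]-\Ee_{\Pp'}\log\frac{\Pp'}{\Pp_q}-1\ge(c\eta-C\eta^2)\eps^2n^2-1 .
\]
On the other hand, $V_0(\beta_0)=O(\delta^2n^2)$. By \eqref{eq:adm1}, $c(\emptyset)$ varies by $O(\eps\delta n^2)$ over $\mathcal B$. Hence $\Psi_{\beta_\pm}-\Psi_{\beta_0}\ge c\eps^2n^2$.

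By \eqref{eq:identity},
\begin{equation}\label{eq:ratio}
\frac{\Qq_\beta(x)}{\Qq_{\beta'}(x)}=\exp\big((\beta-\beta')(N(x)-\tau)+\Psi_{\beta'}-\Psi_\beta+O(1/n)\big)
\end{equation}
on a set that has overwhelming probability under both measures. Taking $\beta'=\beta_0$ gives $\Qq_{\beta_+}(\cA)\to1$ and $\Qq_{\beta_-}(\cA)\to0$. For neighboring grid points, the ratio \eqref{eq:ratio} is constant up to a factor $1+O(1/n)$, so the two measures are $o(1)$ apart in total variation. Therefore $\Qq_\beta(\cA)\in[1/4,3/4]$ for some $\beta\in\mathcal B$. Fix this $\beta$.

\emph{Step 2: mass near the threshold.} Generate $X\sim\Qq_\beta$ from independent uniform variables, one for each pair. Let $X^{(e)}$ be the output when the variable of $e$ is resampled. By the Efron--Stein inequality there is $e$ such that exactly one of $X,X^{(e)}$ lies in $\cA$ with probability at least $cn^{-2}$.

Let $\mathcal D$ be the set of pairs at which the two graphs differ. By \eqref{eq:lip}, a pair $f>e$ joins $\mathcal D$ with conditional probability at most $C\sum_{g\in\mathcal D,\,g<f}b_{fg}$. Define numbers $z_g$ backwards by $z_g=\alpha+2C\sum_{f>g}b_{fg}z_f$. By \eqref{eq:gronwall}, all $z_g\le1$ if the constant $\alpha>0$ is small. Since $e^z-1\le2z$ on $[0,1]$, the process
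\[
\exp\sum_{g\in\mathcal D,\ g\le f}\Big(\alpha+2C\sum_{f'>f}b_{f'g}z_{f'}\Big),\qquad f\ge e,
\]
is a supermartingale. Thus $\Ee e^{\alpha|\mathcal D|}\le3$, and $|\mathcal D|\le C\log n$ except with probability $n^{-3}$. Each pair changes $N$ by $O(1)$, and the two graphs have the same law. Hence
\[
\Qq_\beta(\tau\le N\le\tau+C\log n)\ge cn^{-2}.
\]

Under $\Qq_\beta$, w.o.p. $|\Err|\le1$ and, by \eqref{eq:count}, $d_X=d_q+O(\eps)$. Within a color class $d_q=O(1/n)$, and between classes \eqref{eq:adm2} holds. So $X\in\mathcal C_\theta$ w.o.p. Summing \eqref{eq:identity} over the intersection of these events completes the proof.
\end{proof}

\section{Efficiency of the scheme}\label{sec:eff}

For admissible $(\theta,\zeta)$, let $\beta^*$ be the least minimizer of $\overline\Psi_{\theta,\beta}(\zeta)$ over $\mathcal B$. Put
\[
w(\theta,\zeta)=\exp\overline\Psi_{\theta,\beta^*}(\zeta),\qquad\Sigma=\sum_{(\theta,\zeta)\text{ admissible}}w(\theta,\zeta).
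\]

\begin{proposition}\label{prop:DP}
We have $\Sigma\le n^C\mu_n$. In polynomial time one can compute $\Sigma$ and draw $(\theta,\zeta)$ with probability $w(\theta,\zeta)/\Sigma$.
\end{proposition}

A cruder scheme will take care of the exceptional graphs.

\begin{proposition}\label{prop:crude}
There is a polynomial-time scheme $(X,Z_0)$ that satisfies \eqref{eq:unbiased} and $Z_0\le e^{o(n^2)}\mu_n$.
\end{proposition}

\subsection{Proofs of results}

\begin{proof}[Proof of Proposition \ref{prop:DP}]
Propositions \ref{prop:tilt}(c) and \ref{prop:sharp} give $\Sigma\le n^C\sum_\theta\Pp(\cA\cap\mathcal C_\theta)$. If $x\in\mathcal C_\theta$, then $x$ and $\delta$ determine $\sigma$ up to the names of the colors. So each $x$ lies in only polynomially many $\mathcal C_\theta$, which proves the bound.

Up to relabeling there are polynomially many templates, and admissibility is invariant under relabeling. Fix one template. By Proposition \ref{prop:tilt}(c), $\overline\Psi_{\theta,\beta}$ is a linear combination of sums, over distinct vertices of prescribed colors, of monomials of degree at most $L$. By inclusion--exclusion, it is a computable polynomial in the power sums
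\[
\sum_{i:\,\sigma_i=a}\ \prod_{b=1}^k\zeta_{ib}^{\alpha_b},\qquad a\in[k],\quad\alpha_1+\dots+\alpha_k\le L .
\]
There are boundedly many of these, and each is an integer of polynomial size divided by $n^{2L}$. So $w$ is a function of a vector with polynomially many possible values.

Adding one vertex at a time, dynamic programming counts the $\zeta$ with each value of this vector, and samples uniformly among them. Multiplying by $w$ and by the number of colorings with the given class sizes, we can compute $\Sigma$. We can then draw the template up to relabeling, the vector, the point $\zeta$, and finally a uniform relabeling.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crude}]
We use the algorithmic weak regularity lemma \cite{DKMRS}. For every $\eta>0$, a deterministic algorithm running in time $C(\eta)n^{O(1)}$ finds a coloring $\chi(x)$ with at most $C(\eta)$ colors, such that $x$ is within $\eta$ in cut norm of its block average $\bar x$. Let $\eta\to0$ so slowly that $C(\eta)\le\log n$.

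Draw a coloring $\chi$ with $\lceil\log n\rceil$ available colors uniformly. Draw each block edge count uniformly from its range, and draw $X$ uniformly among the graphs with these counts. Let $Z_0$ be $\one_\cA(X)\one\{\chi=\chi(X)\}\Pp(X)$ divided by the probability of $(\chi,X)$. Then \eqref{eq:unbiased} holds.

There are $e^{o(n^2)}$ choices of coloring and counts. By Chernoff's bound, the graphs with the same counts as $X$ have total $\Pp$-probability at most $\exp(-n^2\mathcal I_p(\bar X)+o(n^2))$. If $Z_0\neq0$, the counting lemma gives $t(H,\bar X)\ge t^{e(H)}-o(1)$, so $\mathcal I_p(\bar X)\ge\phi-o(1)$. Hence $Z_0\le e^{o(n^2)}\mu_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\hat\pi$ be the law of $(X,\theta(X),\zeta)$ in Proposition \ref{prop:template}. Call a triple $(x,\theta,\zeta)$ \emph{captured} if $\theta=\theta(x)$, the pair $(\theta,\zeta)$ is admissible, and the error of $\Qq_{\theta,\zeta,\beta^*}$ satisfies $|\Err(x)|\le1$. This can be checked in polynomial time. A graph for which $\theta(x)$ is undefined counts as not captured. By Propositions \ref{prop:template} and \ref{prop:tilt}(b),
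\begin{equation}\label{eq:captured}
\hat\pi(\text{not captured})\le e^{-n^c}.
\end{equation}

\emph{The main branch.} Draw $(\theta,\zeta)$ as in Proposition \ref{prop:DP}, and then $X\sim\Qq=\Qq_{\theta,\zeta,\beta^*}$. Set
\[
Z_1=\one_\cA(X)\,\one\{\text{captured}\}\ \frac{\Sigma\;\Pp(X)K_\theta(\zeta\mid X)}{w(\theta,\zeta)\,\Qq(X)} .
\]
Then $\Ee[Z_1g(X)]=\mu_n\Ee_{\hat\pi}[g(X);\text{captured}]$. Since $\beta^*>0$, we have $\one_\cA\le e^{\beta^*(N-\tau)}$. So \eqref{eq:identity} and Proposition \ref{prop:tilt}(c) give, for a constant $C_*$,
\[
Z_1\le C_*\Sigma\le n^C\mu_n .
\]

\emph{The second branch.} Draw $(X,Z_0)$ as in Proposition \ref{prop:crude}, compute $\theta(X)$, and draw $\zeta\sim K_\theta(\cdot\mid X)$. Set $Z_2=Z_0\one\{\text{not captured}\}$. Then $\Ee[Z_2g(X)]=\mu_n\Ee_{\hat\pi}[g(X);\text{not captured}]$.

The final scheme chooses a branch by a fair coin and doubles its weight. It satisfies \eqref{eq:unbiased} and (i). After enlarging $C$, only the second branch can give $Z>n^C\mu_n$, so (ii) follows from \eqref{eq:captured}.

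For sampling, repeat the main branch, accepting $X$ with probability $Z_1/(C_*\Sigma)$. Each trial is accepted with probability at least $\mu_n/(2C_*\Sigma)$, which is at least $n^{-O(1)}$. The accepted triple has law $\hat\pi(\,\cdot\mid\text{captured})$. By \eqref{eq:captured}, its graph is within $e^{-n^c}$ of $\pi$ in total variation.
\end{proof}

\appendix
\section{Auxiliary lemmas and proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
We use induction on the degree, allowing the root set to grow. If $s=0$ there are boundedly many terms, and the claim is trivial. Otherwise group the monomials by their last edge: $P=\sum_fY_fP_f$, where $P_f$ depends only on $\xi$ and on edges before $f$.

Let $s_f\in\{0,1,2\}$ be the number of non-root endpoints of $f$. Apply the induction hypothesis with these endpoints added to the roots. W.o.p., for all $f$,
\[
|P_f|\le Cn^{-s_f}\eps^{\lceil(s-s_f)/2\rceil}.
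\]
After truncation at this bound and rescaling, the $P_f$ are legitimate weights in the definition of balance. There are boundedly many $f$ with $s_f=0$. Those with $s_f=1$ form boundedly many stars, and those with $s_f=2$ split into at most $n$ stars. Balance bounds each of these two groups by $C\eps\cdot\eps^{\lceil(s-s_f)/2\rceil}\le C\eps^{\lceil s/2\rceil}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coef}]
Let $c_m(F)$ be the coefficient of $Y_F$ in $V_m$, and put $u(F)=c_m(F)$ when $e_m$ is the last edge of $F$. We abbreviate $F\cup\{e\}$ to $Fe$. Then $a_e=\sum_Fu(Fe)Y_F$, summed over sets of edges before $e$.

We prove by backward induction on $m$ that $|c_m(f)|\le C_1\eta$, and that $|c_m(F)|\le C_{|F|}n^{2-v(F)}$ for $2\le|F|\le L$. The constants will be chosen in the order $C_2,C_1,C_3,\dots,C_L$. We write $O_*$ for bounds that may depend on all of them, and take $n$ large afterwards. Since $c_m$ is computed from the $a_e$ with $e>e_m$, the induction hypothesis applies to every $u$ below.

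\emph{Step 1: the leading terms.} The polynomial $\lambda_e^L(z)$ begins with $\kappa_ez^2/2$. So $\lambda^L_e(a_e)$ is a sum, over tuples $(F_1,\dots,F_j)$ with $2\le j\le L$, of bounded multiples of $\prod_iu(F_ie)Y_{F_i}$. Call a tuple \emph{clean} if no vertex outside $e$ is touched by two of the $F_i$.

A tuple that is not clean and has $s$ vertices outside $e$ has weight $O_*(n^{-s-1})$. It contributes to $Y_F$ only if $F\subset\bigcup F_i$, which leaves $O(n^{s+2-v(F)})$ choices of $e$ and the tuple. So all such tuples together contribute $O_*(n^{1-v(F)})$ to $c_m(F)$.

A clean tuple contributing to $Y_F$ is a partition of $F$, possibly with empty parts. Its weight is $O_*(n^{2-v(Fe)})$, with an extra factor $\eta$ for each empty part. Also $\sum_en^{2-v(Fe)}=O(n^{2-v(F)})$. This proves the bound for $F=\emptyset$. With all sums over $e>e_m$ and restricted to clean tuples, it also gives
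\begin{align}
c_m(f)&=c(f)+\sum_e\kappa_eu(e)u(fe)+O_*(\eta^2),\label{eq:r1}\\
c_m(ff')&=-M_{ff'}+\sum_e\kappa_eu(fe)u(f'e)+O_*(\eta n^{2-v(ff')}),\label{eq:r2}\\
c_m(F)&=\sum_{f\in F}\sum_e\kappa_eu(fe)\,u((F\setminus f)e)+O(n^{2-v(F)})\qquad(|F|\ge3).\label{eq:r3}
\end{align}
The constant in the last error term depends only on $C_2,\dots,C_{|F|-1}$. Indeed, the other clean tuples without empty parts involve only sets of size less than $|F|$, and all remaining terms are $o(n^{2-v(F)})$.

\emph{Step 2: a Gronwall inequality.} Suppose that nonnegative numbers $z_m(F)$, for sets $F$ of one fixed size, satisfy
\begin{equation}\label{eq:G}
z_m(F)\le\alpha+C'\sum_{f\in F}\ \sum_{e=e_{m'}>e_m}n^{v(F)-v(Fe)}\,z_{m'}((F\setminus f)e),
\end{equation}
where $e$ is restricted so that $(\{f\},F\setminus f)$ is clean. We claim that $z_m(F)\le C''\alpha$, with $C''$ depending only on $C'$ and $L$.

For pairs $e$ with an endpoint not touched by $F$, the factors $n^{v(F)-v(Fe)}$ sum to $O(1/n)$ in each round. There are boundedly many other $e$. For those, $(F\setminus f)e$ has fewer vertices than $F$: the edge $f$ has an endpoint outside $e$, and by cleanliness $F\setminus f$ misses it. So substituting \eqref{eq:G} into these terms at most $2L$ times removes them. If $\bar z_l$ is the maximum of $z$ over stages in rounds $l$ and later, we get $\bar z_l\le C(\alpha+n^{-1}\sum_{l'\ge l}\bar z_{l'})$. The claim follows from the discrete Gronwall inequality.

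\emph{Step 3: the quadratic terms.} Let $\Delta_m$ be diagonal, with entries $\kappa_e\one\{e>e_m\}$. By \eqref{eq:M},
\[
M^{(m)}:=M(I+\Delta_mM)^{-1}=n^{-1}D^{\mathsf T}\big(\Gamma^{-1}+n^{-1}D\Delta_mD^{\mathsf T}\big)^{-1}D .
\]
Consider symmetric matrices $A=A_0+A_1$, where $A_0$ is bounded and block diagonal with $k\times k$ blocks, $A_1$ has entries $O(1/n)$, and $A,A_0\succeq cI$. This class is closed under inversion, because
\[
A^{-1}=A_0^{-1}-A_0^{-1}A_1A_0^{-1}+A_0^{-1}A_1A^{-1}A_1A_0^{-1}
\]
and the columns of $A_1A_0^{-1}$ have norm $O(n^{-1/2})$. It contains $\Gamma$. The matrix $n^{-1}D\Delta_mD^{\mathsf T}$ is positive semidefinite, with diagonal entries at most $1$ and other entries $O(1/n)$. So the class also contains $\Gamma^{-1}+n^{-1}D\Delta_mD^{\mathsf T}$. Consequently
\[
|M^{(m)}_{ef}|\le\bar Cb_{ef}\quad(e\ne f),\qquad0\le M^{(m)}_{ee}\le\bar C/n,
\]
with $\bar C$ independent of the $C_r$.

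By the Sherman--Morrison formula, with $e=e_m$,
\[
M^{(m-1)}_{ff'}=M^{(m)}_{ff'}-\frac{\kappa_eM^{(m)}_{fe}M^{(m)}_{f'e}}{1+\kappa_eM^{(m)}_{ee}} .
\]
Thus $-M^{(m)}$ also satisfies \eqref{eq:r2}, with its own entries in place of $u$; the terms that are not clean are absorbed in the error as in Step 1. Subtracting, we find that
\[
z_m(ff')=n^{v(ff')-2}\,|c_m(ff')+M^{(m)}_{ff'}|
\]
satisfies \eqref{eq:G} with $\alpha=O_*(\eta)$ and $C'=O_*(1)$. So $z_m=O_*(\eta)=o(1)$, and the induction closes with $C_2=\bar C+1$.

\emph{Step 4: the other terms.} By \eqref{eq:r1}, $z_m(f)=|c_m(f)|$ satisfies \eqref{eq:G} with $C'=C_2$ and $\alpha=C\eta$, where $C$ is independent of the $C_r$. This determines $C_1$. For $|F|=r\ge3$, \eqref{eq:r3} shows that $z_m(F)=n^{v(F)-2}|c_m(F)|$ satisfies \eqref{eq:G} with $C'=C_2$ and with $\alpha$ depending only on $C_2,\dots,C_{r-1}$. This determines $C_r$ and completes the induction.
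\end{proof}

\end{document}
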